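\documentclass[11pt, a4paper]{article}

\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the Gir\~ao--Popielarz theorem\\ on repeated large degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gir\~ao and Popielarz showed that deleting $O_k(\sqrt{\Delta})$ vertices from a graph of maximum degree $\Delta$ is enough to leave $k$ vertices whose degrees are equal and within $O_k(1)$ of the new maximum degree.
In this note we give a short, self-contained proof, in which the error term is at most $k$.
A brief additional argument removes the error altogether, and so gives a short proof of the theorem of Liu and Zeng that recently settled a conjecture of Caro and Yuster.
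\end{abstract}

\section{Introduction}

The repetition number of a graph is the largest number of its vertices that share a degree (see, e.g., \cite{BS, CW}).
It can be as small as two in arbitrarily large graphs, but Caro, Shapira and Yuster \cite{CSY} proved that in any large graph it can be raised to $k$ by deleting a number of vertices bounded in terms of $k$.
More deletions are needed if the repeated degree has to be the maximum degree of what remains.
Caro and Yuster \cite{CY} conjectured that $O_k(\sqrt{n})$ deletions suffice in a graph of order $n$, and proved this for $k\le 3$.
Caro, Lauri and Zarb \cite{CLZ} then proposed the stronger statement below.
Here $R(k,t)$ is the least order that forces a graph to contain a clique of order $k$ or an independent set of order $t$, and $R(k)=R(k,k)$.

\begin{conjecture}\label{conj}
For each $k$ there is a constant $g(k)$ such that every graph of order $n\ge R(k)$ and maximum degree $\Delta$ has an induced subgraph $H$ of order at least $n-g(k)\sqrt{\Delta}$ in which at least $k$ vertices have degree $\Delta(H)$.
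\end{conjecture}

Gir\~ao and Popielarz \cite{GP} established this up to an additive error $g_2(k)$ in the degree.
Our main purpose is to give a simple proof of their theorem, with $g_2(k)=k$.

\begin{theorem}\label{thm:main}
For each positive integer $k$ there is a constant $g_1(k)$ such that every graph $G$ of order $n\ge R(k)$ and maximum degree $\Delta$ has an induced subgraph $H$ of order at least $n-g_1(k)\sqrt{\Delta}$ in which some $k$ vertices have a common degree that is at least $\Delta(H)-k$.
\end{theorem}

Some condition on $n$ is implicit in \cite{GP}, since for $k=3$ the conclusion fails for the path on three vertices.
Ours is the one used in \cite{LZ}, and it excludes finitely many graphs for each $k$.
Under the alternative convention that any $H$ with fewer than $k$ vertices is acceptable, the excluded graphs are trivial: keep $G$ if $\Delta=0$, and otherwise delete all of its $n<R(k)\sqrt{\Delta}$ vertices.

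The proof in \cite{GP} has three stages.
Greedy deletion brings the largest degrees within $\sqrt{\Delta}$ of each other, an iteration based on uniform covers shrinks this gap to a constant, and a zero-sum theorem from \cite{CSY} makes $k$ of the degrees equal.

Recently Liu and Zeng \cite{LZ} proved Conjecture~\ref{conj} itself, and theirs is the work closest to ours.
They delete a set of prescribed size that leaves as few edges as possible, restore $k$ of the deleted vertices, and balance the degrees of these using \cite{CSY}.
We use the same framework, whose exchange argument is of a kind going back to Lov\'asz \cite{Lovasz}.
To find the vertices to restore, Liu and Zeng first bound the number of deleted vertices with a given number of remaining neighbours, by a long argument that repeatedly applies the hypergraph Ramsey theorem.
They then split the deleted vertices into blocks and estimate the growth of the degrees from block to block.

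We show that for Theorem~\ref{thm:main} both of these steps can be replaced by a single application of the pigeonhole principle.
Once Theorem~\ref{thm:main} is proved, we also show that one further exchange does the work of their hypergraph Ramsey argument, which gives a short proof of the exact result.

\begin{theorem}[Liu and Zeng \cite{LZ}]\label{thm:exact}
Conjecture~\ref{conj} is true.
\end{theorem}

The only result we assume in either proof is Ramsey's theorem for graphs.

\section{Proofs}

For a vertex $x$ and a set of vertices $B$, we write $d_B(x)$ for the number of neighbours of $x$ in $B$, and $e(B)$ for the number of edges inside $B$.

A \textit{family} on a set $S$ is a finite multiset of subsets of $S$.
It is \textit{regular} if all elements of $S$ lie in equally many of its members.
A non-empty regular family is \textit{irreducible} if it has no proper non-empty regular subfamily.
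Removing a regular subfamily from a regular family leaves a regular family, so every regular family splits into irreducible ones.

The following balancing lemma is essentially due to Caro, Shapira and Yuster \cite{CSY}, as is the device of adding artificial members.
In place of their use of the Steinitz lemma we give the classical compactness argument of Dickson \cite{Dickson}; compare \cite{AB} and \cite[Lemma~2]{GP}.

\begin{lemma}\label{lem:balance}
For each $k$ there is an integer $C=C(k)>k$ with the following property.
Let $S$ and $B$ be disjoint sets of vertices in a graph, with $|S|=k$, and suppose that the numbers $d_B(x)$, $x\in S$, differ by at most $s$.
Then there is a set $W\subseteq B$ with $|W|\le Cs$ such that all vertices of $S$ have equally many neighbours in $B\setminus W$.
\end{lemma}

\begin{proof}
There are only finitely many irreducible families on a $k$-element set.
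Indeed, given an infinite sequence of distinct ones, we could pass to a subsequence along which the multiplicity of each of the $2^k$ subsets is non-decreasing, and then the first family would be properly contained in the second.
Let $C>k$ be an upper bound on the number of members of an irreducible family.

Let $p$ and $q$ be the least and greatest values of $d_B$ on $S$.
Take the sets $N(u)\cap S$ for $u\in B$, together with the $q-p\le s$ artificial sets $\{x\in S: d_B(x)<j\}$ for $j=p+1,\dots,q$.
Each $x\in S$ lies in $d_B(x)+(q-d_B(x))=q$ of these sets, so they form a regular family.
Split it into irreducible families and discard those that contain an artificial set.
At most $Cs$ sets are discarded, and the rest form a regular family.
Let $W$ consist of the vertices $u\in B$ whose sets were discarded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Delta=0$ take $H=G$, so assume that $\Delta\ge1$.
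Let $C$ be given by Lemma~\ref{lem:balance}, and put
\[
r=R(k) \qquad\text{and}\qquad m=r\bigl(\lfloor 2C\sqrt{\Delta}\rfloor+1\bigr)\le 3Cr\sqrt{\Delta}.
\]
If $n\le m$, let $H$ be a clique or an independent set of order $k$.
Otherwise, choose a set $B$ of $n-m$ vertices with $e(B)$ as small as possible.
Let $A$ be the set of the other $m$ vertices, and let $D=\Delta(G[B])$.
Exchanging $u\in B$ for $x\in A$ cannot decrease $e(B)$, so
\begin{equation}\label{eq:swap}
d_B(u)\le d_{B\setminus\{u\}}(x) \qquad\text{for all } u\in B \text{ and } x\in A.
\end{equation}
Hence the \textit{height} $h(x)=d_B(x)-D$ of each $x\in A$ is an integer between $0$ and $\Delta$.

Give each $x\in A$ the colour $\lfloor 2C\sqrt{h(x)}\rfloor$.
There are at most $m/r$ colours, so some colour class $Z$ has at least $r$ vertices.
If $x,y\in Z$ and $h(x)\le h(y)$, then
\begin{equation}\label{eq:spread}
h(y)-h(x)=\bigl(\sqrt{h(y)}-\sqrt{h(x)}\bigr)\bigl(\sqrt{h(y)}+\sqrt{h(x)}\bigr)\le \frac{\sqrt{h(y)}}{C}.
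\end{equation}
Let $S\subseteq Z$ be a clique or an independent set of order $k$, and let $y$ be a vertex of greatest height in $S$.
By \eqref{eq:spread} and Lemma~\ref{lem:balance}, there is a set $W\subseteq B$ with $|W|\le\sqrt{h(y)}\le\sqrt{\Delta}$ such that all vertices of $S$ have equally many neighbours in $B\setminus W$.

Let $H=G[(B\setminus W)\cup S]$.
Since $G[S]$ is regular, the vertices of $S$ have a common degree in $H$, and this degree is at least
\begin{equation}\label{eq:degree}
d_B(y)-|W|\ \ge\ D+h(y)-\sqrt{h(y)}\ \ge\ D.
\end{equation}
Every other vertex of $H$ has degree at most $D+k$, so the common degree is at least $\Delta(H)-k$.
At most $m+\sqrt{\Delta}$ vertices were deleted, so we may take $g_1(k)=4CR(k)$.
\end{proof}

We turn to the exact result.
The reduction to vertices of equal height and the case of a clique follow \cite{LZ}; the new part is the treatment of an independent set by means of Claim~\ref{claim:greedy}.

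\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $t=2k^2$ and run the previous proof with the larger value $r=(t+1)R(k,t)$.
As before, we may assume that $\Delta\ge1$ and $n>m+t$.
Each subgraph $H$ below omits at most $m+t\sqrt{\Delta}$ vertices, so we shall obtain $g(k)=3Cr+t$.

If the colour of $Z$ is at least $2C^2$, then $h(y)\ge C^2$.
By \eqref{eq:degree}, the common degree of $S$ is then at least $D+C(C-1)\ge D+k$, so it equals $\Delta(H)$ and we are done.
Otherwise all heights in $Z$ are less than $C^2$, and \eqref{eq:spread} shows that they are equal.
Thus all vertices of $Z$ have the same number $d$ of neighbours in $B$.

Let $B_0=B$, and for $0\le i<t$ obtain $B_{i+1}$ from $B_i$ by removing a vertex $u_i$ of maximum degree in $G[B_i]$.
Write $D_i=\Delta(G[B_i])$, so that $D_0\ge\dots\ge D_t$.
We may assume that no $G[B_i]$ has $k$ vertices of maximum degree, as otherwise it serves as $H$.

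\begin{claim}\label{claim:greedy}
$e(B)-e(B_t)>t(D_t+k-1)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:greedy}]
If $D_i=D_{i+k}$ for some $i\le t-k$, then $u_i,\dots,u_{i+k-1}$ all have degree $D_i$ in $G[B_i]$, contrary to our assumption.
Hence $D_i\ge D_t+\lfloor (t-i)/k\rfloor$ for every $i$, and
\[
e(B)-e(B_t)=\sum_{i=0}^{t-1}D_i\ \ge\ t\Bigl(D_t+\frac{t+1}{2k}-1\Bigr)>t(D_t+k-1).\qedhere
\]
\end{proof}

Each vertex of $Z$ has between $d-t$ and $d$ neighbours in $B_t$, so some $R(k,t)$ of them have the same number $d'$ of neighbours in $B_t$.
Among these there is a clique $K$ of order $k$ or an independent set $I$ of order $t$.

In the first case let $H=G[B\cup K]$, in which the vertices of $K$ have degree $d+k-1$.
By \eqref{eq:swap}, every $u\in B$ has $d_B(u)\le d$, and $d_B(u)\le d-1$ if $u$ has a neighbour in $K$.
Hence $\Delta(H)=d+k-1$.

In the second case $|B_t\cup I|=|B|$, so the choice of $B$ gives
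\[
e(B_t)+td'=e(B_t\cup I)\ge e(B).
\]
As $d'$ is an integer, Claim~\ref{claim:greedy} yields $d'\ge D_t+k$.
Let $H$ be induced by $B_t$ together with any $k$ vertices of $I$.
These $k$ vertices have degree $d'$ in $H$, and all others have degree at most $D_t+k\le d'$.
\end{proof}

\section{Remarks}

The order $\sqrt{\Delta}$ cannot be improved in either theorem when $k\ge2$, as is shown by disjoint unions of stars; see \cite{CLZ} and \cite[Section~3]{GP}.

Our constants become explicit if the compactness step in Lemma~\ref{lem:balance} is replaced by the Steinitz lemma, as in \cite{AB, CSY}.
In the form quoted in \cite[Lemma~2.1]{CSY}, that lemma says that vectors of norm at most one with sum zero in an $\ell$-dimensional normed space can be ordered so that every partial sum has norm at most $\ell$.
For $k\ge2$, encode each set $F\subseteq\{1,\dots,k\}$ by the vector $(\mathbf{1}_F(i)-\mathbf{1}_F(k))_{i<k}$, so that a family is regular exactly when its vectors sum to zero.
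The non-empty partial sums of an irreducible family are distinct, and in a suitable order they are all integer points of $[-(k-1),k-1]^{k-1}$.
Hence we may take $C=(2k)^k$.
Since $R(k,t)\le\binom{k+t-2}{k-1}$, both $g_1(k)$ and $g(k)$ can be taken to be $k^{O(k)}$.

The star constructions give a lower bound that is only linear in $k$.
We do not know whether $g(k)$ can be bounded by a polynomial in $k$.

\end{document}
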